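\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dl}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\ALC}{\dl{ALC}}
\newcommand{\ALCI}{\dl{ALCI}}
\newcommand{\ALCO}{\dl{ALCO}}
\newcommand{\K}{\mathcal K}
\newcommand{\Ont}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\Lang}{\mathcal L}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\X}{\mathfrak X}
\newcommand{\U}{\mathfrak U}
\newcommand{\Sam}{\mathfrak S}
\newcommand{\M}{\mathfrak M}
\newcommand{\nm}[1]{\mathsf{#1}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Tp}{\mathrm{Tp}}
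\newcommand{\cl}{\mathrm{cl}}
\newcommand{\TwoExp}{\textsc{2ExpTime}}

\title{Concept Learning without Helper Symbols:\\
Decidable in \ALC{} and \ALCI,\\ Undecidable in \ALCO, \dl{SH}, and OWL DL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A concept learning system receives positive and negative examples in a knowledge base and searches for a separating concept over a given vocabulary. We study whether the existence of such a concept is decidable when no fresh helper symbols may be used. We show that it is undecidable in \ALCO, with a single nominal. It is also undecidable in \dl{SH}, OWL DL, and OWL 2 DL, even if the whole vocabulary of the knowledge base is available. In each case the ontology can be fixed, and one positive and one negative example suffice. The same construction shows that conservative extensions and the existence of uniform interpolants are undecidable in \ALCO. On the positive side, we prove that the problem is decidable and \TwoExp-complete in \ALC{} and \ALCI, under arbitrary restrictions of the vocabulary.
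\end{abstract}

\section{Introduction}

In concept learning, some constants of a knowledge base (KB) are marked as positive examples and others as negative examples, and one looks for a description logic (DL) concept that tells them apart. The same task arises when entities in a knowledge graph are compared and when referring expressions are generated. Learning algorithms search through the concepts that can be built from a given vocabulary~\cite{LH10}. Such an algorithm can be both complete and terminating only if the existence of a separating concept is decidable.

Jung, Lutz, Pulcini, and Wolter~\cite{JLPW} developed the theory of this decision problem. A concept $C$ \emph{(weakly) separates} the examples in a KB $\K$ if $\K\models C(a)$ for every positive example $a$ and $\K\not\models C(b)$ for every negative example $b$. Much depends on the symbols that $C$ may use. In the \emph{projective} version, $C$ may contain \emph{helper symbols}, which are concept names that do not occur in $\K$. In the \emph{non-projective} version it may not.

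\begin{example}\label{ex:intro}
Suppose that one person both wrote and reviewed paper $a$, while nothing of the kind is known about paper $b$:
\[
\D=\{\nm{author}(a,c),\ \nm{reviewer}(a,c),\ \nm{author}(b,d),\ \nm{reviewer}(b,d')\}.
\]
Let the ontology state that authors and reviewers have no outgoing $\nm{author}$- or $\nm{reviewer}$-edges. With a helper symbol $X$, the concept $\forall\nm{author}.X\to\exists\nm{reviewer}.X$ separates $a$ from $b$. Without helper symbols, no \ALC-concept does. In every model, $d$ and $d'$ satisfy the same concepts, so we can add a $\nm{reviewer}$-edge from $b$ to $d$ without any concept noticing. Afterwards, $b$ can play the part of $a$.\hfill$\triangleleft$
\end{example}

The version that a learning system faces is non-projective, since the learned concept should be meaningful. Its vocabulary is usually restricted too, since at least the target class has to be withheld. The decidability of this version was left open in~\cite[Section~8]{JLPW}, even for \ALC. The same section asks about separability in the presence of nominals and transitive roles, up to the logic \dl{SROIQ} that underlies OWL~2~DL. We prove the following.

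\begin{itemize}
\item[\textsf{(A)}] Non-projective separability with restricted vocabulary is undecidable in \ALCO. One nominal suffices.
\item[\textsf{(B)}] It is undecidable whether an \ALCO-ontology is a conservative extension of an \ALC-ontology, and whether an \ALCO-ontology has a uniform interpolant.
\item[\textsf{(C)}] Non-projective separability is undecidable in every DL between \dl{SH} and \dl{SROQ}, and in every DL between \dl{SHOIF} and \dl{SROIQ}, even with unrestricted vocabulary.
\item[\textsf{(D)}] Non-projective separability with restricted vocabulary is \TwoExp-complete in \ALC{} and in \ALCI.
\end{itemize}

Results \textsf{(A)} and \textsf{(C)} hold for a fixed ontology, one positive example, and one negative example. Thus no concept learning algorithm for these logics is both complete and terminating. In the cases whose complexity was determined in~\cite{JLPW}, helper symbols do not affect that complexity. The table shows that in \ALCO{} they make the difference between decidability and undecidability. Complexity entries are completeness results.

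\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
KB and concept language & vocabulary & projective & non-projective\\
\hline
\ALC, \ALCI & restricted & \TwoExp{} \cite{KR21} & \TwoExp{} (Thm.~\ref{thm:dec})\\
\ALCO & restricted & \textsc{3ExpTime} \cite{KR21} & undecidable (Thm.~\ref{thm:alco})\\
\dl{SH} to \dl{SROQ} & full & not studied here & undecidable (Thm.~\ref{thm:sh})\\
\dl{SHOIF} to \dl{SROIQ} & full & undecidable (Thm.~\ref{thm:shoif}) & undecidable (Thm.~\ref{thm:shoif})\\
\hline
\end{tabular}
\end{center}

The undecidability proofs extend Example~\ref{ex:intro}. An ontology can force certain elements, which we call numerals, to be determined up to bisimulation by one natural number. A model that witnesses separability must avoid the coincidences between numerals that the positive example exhibits. Since numbers are linearly ordered, ruling out $m<n$ and $m>n$ enforces $m=n$. Nominals and transitive roles let the positive example reach coincidences at any distance, and this suffices to verify the computations of a counter machine. In \ALC{} and \ALCI, only coincidences close to the example matter, and we determine which of them can be avoided.

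\paragraph{Structure of the Paper}
Section~\ref{sec:rel} discusses related work and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:fund} sets up the encoding of counter machines that Section~\ref{sec:undec} uses to prove \textsf{(A)} to \textsf{(C)}. Section~\ref{sec:dec} proves \textsf{(D)}, and Section~\ref{sec:disc} lists the cases that remain open.

\section{Related Work and Applications}\label{sec:rel}

The closest work is~\cite{JLPW,KR21}. In~\cite{JLPW}, separability with unrestricted vocabulary is shown to be \textsc{NExpTime}-complete for \ALCI{} and \TwoExp-complete for the guarded fragment, with and without helper symbols. In~\cite{KR21}, restricted vocabularies are introduced and the projective case is settled for \ALC, \ALCI, and \ALCO. Separability is known to be undecidable for some concept languages without disjunction, such as \dl{ELI}~\cite{FJLPW}. Those results do not carry over to languages with all Boolean connectives. Bounded fitting~\cite{FJV} is a recent algorithmic approach to learning expressive concepts from databases.

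Conservative extensions are the standard formalization of safe ontology extension and of modules. They are \TwoExp-complete in \ALC~\cite{GLW} and \dl{ALCQI}, and undecidable in \dl{ALCQIO}~\cite{LWW}. Result \textsf{(B)} shows that neither inverse roles nor counting are needed for undecidability. A \textsc{3ExpTime} bound for conservative extensions in \ALCO{} is stated in~\cite{KR21}. The upper bounds of that paper are for the projective setting (see~\cite[Section~8]{JLPW}), in which consequences may contain fresh concept names. We consider the original notion from~\cite{GLW,LWW}, in which they may not. The existence of uniform interpolants is \TwoExp-complete in \ALC~\cite{LW11}.

Several ingredients of our proofs have precedents. Representing counter values by the depth of points goes back to Chagrov's work on transitive modal logics, see~\cite{CZ}. A hidden nominal acts much like a rigid state of a tree automaton, and universality is undecidable for rigid tree automata~\cite{JKV}. The extension to \dl{SHOIF} uses the mechanism of Rudolph's proof that finite query entailment is undecidable in that logic~\cite{Rud}. On the decidable side, sets of types are used as in~\cite{GLW,LW11}. The idea of telling elements apart in \ALCI{} by changing a model far away from them is taken from~\cite{JLPW}, where no symbols are hidden.

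\section{Preliminaries}\label{sec:prelim}

We use standard DL notation~\cite{BHLS}. \ALC-concepts are built from $\bot$ and concept names using $\neg$, $\sqcap$, and $\exists R.C$. The other connectives, including $\forall R.C$, are abbreviations. \ALCI{} adds inverse roles, and \ALCO{} adds nominals $\{c\}$ for constants $c$. An ontology is a finite set of concept inclusions (CIs). In \dl{SH}, it may also contain role inclusions $R\sqsubseteq S$ and transitivity statements $\nm{Trans}(S)$. The logic \dl{SHOIF} further admits nominals, inverse roles, and functionality. \dl{SROIQ}-concepts~\cite{HKS} may also use the universal role, number restrictions, and $\exists R.\nm{Self}$. The last two are allowed only for simple roles, and a transitive role is never simple. \dl{SROQ} is \dl{SROIQ} without inverse roles. The DLs that underlie OWL DL and OWL~2~DL lie between \dl{SHOIF} and \dl{SROIQ}.

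A KB $\K=(\Ont,\D)$ consists of an ontology $\Ont$ and a database $\D$, which is a finite set of ground atoms. As in~\cite{JLPW}, we do not make the unique name assumption. A \emph{signature} is a finite set of concept names, role names, and constants. The signature $\sig(\K)$ consists of the concept and role names in $\K$ and the constants in $\Ont$. Constants that occur only in $\D$ are excluded, since they would let a concept simply list the examples.

\begin{definition}
A \emph{labeled KB} $(\K,P,N)$ consists of a KB and non-empty sets $P,N$ of constants from its database. A concept $C$ \emph{separates} it if $\K\models C(a)$ for all $a\in P$ and $\K\not\models C(b)$ for all $b\in N$. Let $\Lang$ be a DL and $\Sigma\subseteq\sig(\K)$. The labeled KB is \emph{$\Lang(\Sigma)$-separable} if some $\Lang$-concept over $\Sigma$ separates it. It is \emph{projectively $\Lang(\Sigma)$-separable} if the concept may in addition use concept names outside $\sig(\K)$.
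\end{definition}

Entailment is decidable in all DLs considered here. Hence separability is recursively enumerable, that is, in $\Sigma^0_1$.

An ontology $\Ont'\supseteq\Ont$ is a \emph{conservative extension} of $\Ont$ if every CI over $\sig(\Ont)$ that follows from $\Ont'$ also follows from $\Ont$. A \emph{uniform $\Sigma$-interpolant} of $\Ont'$ is an ontology over $\Sigma$ that entails the same CIs over $\Sigma$ as $\Ont'$.

Let $\Lang\in\{\ALC,\ALCI\}$. The \emph{$\Sigma$-roles} are the role names in $\Sigma$ and, if $\Lang=\ALCI$, their inverses. An $\Lang(\Sigma)$-bisimulation relates elements that agree on the concept names in $\Sigma$, and it satisfies the forth and back conditions for all $\Sigma$-roles. We use the following standard facts~\cite{BHLS,JLPW}.

\begin{lemma}\label{lem:std}
\begin{enumerate}
\item $\Lang(\Sigma)$-bisimilar elements satisfy the same $\Lang(\Sigma)$-concepts. The converse holds if one of the two structures is finite.
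\item If $\K$ is an $\Lang$-KB, $C$ an $\Lang$-concept, and $\K\not\models C(b)$, then $C(b)$ is false in a finite model of $\K$.
\item Every element $d$ of a finite acyclic structure has a \emph{characteristic} $\ALC(\Sigma)$-concept. In any structure, it holds exactly at the elements that are $\ALC(\Sigma)$-bisimilar to $d$.
\end{enumerate}
\end{lemma}

\section{Fundamental Results}\label{sec:fund}

We begin with the observation behind Example~\ref{ex:intro}. For a set $\Gamma$ of concepts, write $d\equiv_\Gamma e$ if $d$ and $e$ satisfy the same members of $\Gamma$.

\begin{lemma}\label{lem:edge}
Let $\Gamma$ be closed under subconcepts, and let $T$ be a role name that occurs in no number restriction and no $\nm{Self}$-concept in $\Gamma$. Let $\B$ arise from $\A$ by adding pairs to $T$. Suppose that for every added pair $(d,e)$, the following holds in $\A$:
\begin{enumerate}
\item $d$ has a $T$-successor $e'\equiv_\Gamma e$;
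\item if $T^-$ occurs in $\Gamma$, then $e$ has a $T$-predecessor $d'\equiv_\Gamma d$.
\end{enumerate}
Then $C^\A=C^\B$ for all $C\in\Gamma$.
\end{lemma}
\begin{proof}
By induction on $C$. Only $\exists T.C$ and $\exists T^-.C$ need attention, and for these every new witness can be replaced by an old one.
\end{proof}

Fix a deterministic two-counter machine $M$ with initial state $q_0$ and halting state $q_h$ such that the following problem is $\Sigma^0_1$-complete~\cite{Min}: given $n$, does $M$ halt when started with counter values $(n,0)$? If it does, we say that $M$ \emph{halts on $n$}. For every state $q\neq q_h$ and every set $z\subseteq\{1,2\}$ of counters that are currently zero, $M$ prescribes a next state $q'$ and changes $\delta_1,\delta_2\in\{-1,0,1\}$. It never decrements a zero counter.

The signature $\Sigma_0$ has four role names. The role $R$ leads to the next configuration, $V_1$ and $V_2$ lead to the counter values, and $S$ leads to smaller numbers. Its concept names are the states of $M$, the names $\nm{Conf}$, $\nm{Num}$, $\nm{Start}$, $\nm{Load}$, $\nm{Root}$, $\nm{Wait}$, and $\nm{Op}_{i,\delta}$ for $i\in\{1,2\}$ and $\delta\in\{-1,0,1\}$. Let $Z_z$ be the concept stating that $\exists V_i.\forall S.\bot$ holds exactly for the $i\in z$. The \ALC-ontology $\Ont_0$ contains the following CIs, for all $i\in\{1,2\}$, all states $q$, and all concept names $A\in\Sigma_0\setminus\{\nm{Num}\}$:
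\begin{align}
\nm{Conf}&\sqsubseteq\exists V_i.\top\sqcap\forall V_i.\nm{Num},\label{ax:conf}\\
\nm{Num}&\sqsubseteq\forall S.\nm{Num}\sqcap\forall R.\bot\sqcap\forall V_i.\bot\sqcap\neg A,\label{ax:num}\\
\nm{Start}&\sqsubseteq\forall V_i.\forall S.\bot,\label{ax:start}\\
\nm{Load}&\sqsubseteq\nm{Conf}\sqcap\nm{Op}_{1,1}\sqcap\nm{Op}_{2,0},\qquad q\sqsubseteq\nm{Conf},\label{ax:load}\\
q\sqcap Z_z&\sqsubseteq\nm{Op}_{1,\delta_1}\sqcap\nm{Op}_{2,\delta_2}\sqcap\exists R.q'.\label{ax:step}
\end{align}
There is one CI~\eqref{ax:step} for each $q\neq q_h$ and each $z$, with $q',\delta_1,\delta_2$ as prescribed by $M$.

The input $n$ is supplied by $n$ loading steps. Let $J_0=q_0$, $J_{j+1}=\nm{Load}\sqcap\exists R.J_j$, and $I_n=\nm{Start}\sqcap J_n$. The database
\[
\D_n=\{R(e,b_0),\nm{Start}(b_0),q_0(b_n)\}\cup\{\nm{Load}(b_j),R(b_j,b_{j+1})\mid j<n\}
\]
entails $I_n(b_0)$.

The elements of $\nm{Num}$ are called \emph{numerals}. The \emph{rank} $\rk(y)\in\mathbb N\cup\{\infty\}$ of an element $y$ is the supremum of the lengths of the $S$-paths that start at $y$. Ranks are invariant under $\ALC(\Sigma_0)$-bisimulations. A \emph{value of $d$} is a numeral that is a $V_i$-successor of an element reachable from $d$ along $R$. Reachability always includes paths of length zero.

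\begin{lemma}\label{lem:tri}
Assume that $M$ does not halt on $n$. Let $\A$ be a model of $\Ont_0$ in which an element of $I_n$ is reachable from $d$ along $R$. Then one of the following holds:
\begin{enumerate}
\item[(a)] an infinite $R$-path starts at $d$;
\item[(b)] some value of $d$ has infinite rank;
\item[(c)] all values of $d$ have finite rank and there is an \emph{error}. An error consists of an element $x\in\nm{Op}_{i,\delta}$ reachable from $d$ along $R$, an $R$-successor $x'$ of $x$, and numerals $y,y'$ with $(x,y),(x',y')\in V_i$ and $\rk(y')-\rk(y)\neq\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (b) and (c) fail. Let $x_0\in I_n$ be reachable from $d$, and let $x_0,\dots,x_n$ be the $R$-path that $I_n$ provides. We extend this path indefinitely, maintaining two properties. All $V_i$-successors of $x_j$ have as their rank the value of counter $i$ after $j$ steps, where the loading steps are counted. For $j\geq n$, moreover, $x_j$ satisfies the current state of $M$.

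The first property holds for $x_0$ by~\eqref{ax:start}. It passes from $x_j$ to $x_{j+1}$ by~\eqref{ax:conf}, \eqref{ax:load}, \eqref{ax:step}, and the absence of errors. For $j\geq n$, it implies that $x_j\in Z_z$ for the correct set $z$. As the current state is not $q_h$, CI~\eqref{ax:step} supplies $x_{j+1}$. Hence (a) holds.
\end{proof}

If $M$ halts on $n$, we use the following structures $\A_p$, for $p\geq1$. Let $x_0,\dots,x_t$ be the configurations of the computation, including the loading steps.
\begin{itemize}
\item There is an $R$-path $w_1,\dots,w_p,x_0,\dots,x_t$. All $w_j$ are in $\nm{Wait}$, and $w_1$ is in $\nm{Root}$.
\item There are numerals $0,\dots,t$, with an $S$-edge from each $j+1$ to $j$. The role $V_i$ links each $x_j$ to the value of counter $i$.
\item All $x_j$ are in $\nm{Conf}$, and $x_0$ is in $\nm{Start}$. Each $x_j$ with $j<n$ is in $\nm{Load}$, and each other $x_j$ is in its state. For $j<t$, the element $x_j$ is in $\nm{Op}_{i,\delta}$ if the next step changes counter $i$ by $\delta$.
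\end{itemize}
Nothing else holds. Then $\A_p$ is finite and acyclic, and it is a model of $(\Ont_0,\D_n)$ when $e$ denotes $w_p$ and $b_j$ denotes $x_j$. Let $\chi_p$ be the characteristic $\ALC(\Sigma_0)$-concept of $w_1$ in $\A_p$.

\section{Separability for Logics with Nominals or Transitive Roles}\label{sec:undec}

\subsection{Separability of Labeled \ALCO-KBs}

We use three concept names $F,G,H$ and a constant $o$, all outside $\Sigma_0$, to point to a defect in a computation. Put
\[
\nm{Gap}_0=\{o\},\qquad\nm{Gap}_1=\exists S.\{o\},\qquad\nm{Gap}_2=\exists S.\exists S.G.
\]
For an integer $\varepsilon$, let $\varepsilon^+=\max(\varepsilon,0)$ and $\varepsilon^-=\max(-\varepsilon,0)$. Let $\nm{Err}$ be the disjunction of the concepts
\[
\nm{Op}_{i,\delta}\sqcap\exists V_i.\nm{Gap}_{\varepsilon^-}\sqcap\exists R.\exists V_i.\nm{Gap}_{\varepsilon^+}
\]
over all $i$, all $\delta$, and all $\varepsilon\in\{-2,\dots,2\}\setminus\{\delta\}$. The ontology $\Ont_{\rm def}$ consists of
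\begin{align*}
F&\sqsubseteq\exists R.F\sqcup\nm{Err}\sqcup\exists V_1.H\sqcup\exists V_2.H,\\
G&\sqsubseteq\{o\}\sqcup\exists S.G,\\
H&\sqsubseteq\exists S.H\sqcup(\nm{Gap}_1\sqcap\nm{Gap}_2).
\end{align*}

\begin{lemma}\label{lem:sound}
If $M$ halts on $n$, then $\Ont_{\rm def}\models F\sqsubseteq\neg\chi_p$ for all $p\geq1$.
\end{lemma}
\begin{proof}
Suppose that $d\in F\sqcap\chi_p$ in a model of $\Ont_{\rm def}$, so that $d$ is bisimilar to $w_1$. Then no infinite $R$-path starts at $d$. Following $F$ along $R$, we therefore reach an element $x$ that is in $\nm{Err}$ or in some $\exists V_i.H$.

Consider the elements reached from $d$ by $R$-steps, one $V_i$-step, and then $S$-steps. Each of them is bisimilar to a numeral of $\A_p$. So it has finite rank, and every $S$-edge that leaves it lowers the rank by exactly one. In particular, a path through $G$ that starts at such an element ends at $o$. For such an element $u$, it follows that $u\in\nm{Gap}_g$ implies $\rk(u)-\rk(o)=g$ if $g\leq1$, and $\rk(u)-\rk(o)\geq2$ if $g=2$.

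If $x\in\exists V_i.H$, then following $H$ leads to an element of $\nm{Gap}_1\sqcap\nm{Gap}_2$, which is impossible. So $x$ satisfies a disjunct of $\nm{Err}$, say for $i,\delta,\varepsilon$, with witnesses $y$ and $y'$ for the two $V_i$-restrictions. Then $\rk(y')-\rk(y)$ equals $\varepsilon$ or has absolute value at least $2$. But $x$ is bisimilar to a configuration of $\A_p$ that is in $\nm{Op}_{i,\delta}$, so the difference is $\delta$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:complete}
Assume that $M$ does not halt on $n$. Let $\A$ be a finite model of $\Ont_0$ in which an element of $I_n$ is reachable from $d$ along $R$. By reinterpreting $F,G,H,o$ and adding at most one edge, we can turn $\A$ into a model of $\Ont_{\rm def}$ with $d\in F$, without changing the extension of any $\ALC(\Sigma_0)$-concept.
\end{lemma}
\begin{proof}
We distinguish four cases, which are exhaustive by Lemma~\ref{lem:tri}. Unless stated otherwise, $G$ and $H$ are empty and $o$ is arbitrary.

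\emph{Case 1: an infinite $R$-path starts at $d$.} Let $F$ consist of the elements of this path.

\emph{Case 2: a value $y$ of $d$ has infinite rank.} As $\A$ is finite, an infinite $S$-path starts at $y$. Let $H$ be this path, and let $F$ be an $R$-path from $d$ to an element that has $y$ as a $V_i$-successor.

From now on, all values of $d$ have finite rank. Call a numeral of finite rank \emph{linear} if every $S$-edge reachable from it lowers the rank by exactly one. By~\eqref{ax:num}, linear numerals of equal rank are $\ALC(\Sigma_0)$-bisimilar.

\emph{Case 3: a value $y$ of $d$ is not linear.} Choose a non-linear numeral $u$ of minimal rank that is reachable from $y$. All its successors are linear, and it has two successors $v,v'$ with $\rk(v)<\rk(v')$. Take an $S$-path of length $\rk(v')-\rk(v)\geq1$ from $v'$ to some $w$. Then $w$ is bisimilar to $v$. Add $(u,w)$ to $S$, let $o$ denote $w$, and let $G$ be the path from $v'$ to $w$. Now $u\in\nm{Gap}_1\sqcap\nm{Gap}_2$. Let $H$ be an $S$-path from $y$ to $u$, and choose $F$ as in Case~2.

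\emph{Case 4: all values of $d$ are linear and there is an error $x,x',y,y'$, with indices $i,\delta$.} Let $\Delta=\rk(y')-\rk(y)$ and let $\varepsilon$ be the element of $\{-2,\dots,2\}$ closest to $\Delta$. Then $\varepsilon\neq\delta$. If $\Delta\geq0$, take an $S$-path of length $\Delta$ from $y'$ to some $w$, which is bisimilar to $y$, and add $(x,w)$ to $V_i$. If $\Delta<0$, take an $S$-path of length $-\Delta$ from $y$ to some $w$, which is bisimilar to $y'$, and add $(x',w)$ to $V_i$. Let $o$ denote $w$ and let $G$ be the chosen path. Then $x\in\nm{Err}$. Let $F$ be an $R$-path from $d$ to $x$.

In Cases 3 and 4, Lemma~\ref{lem:edge} shows that the added edge changes no $\ALC(\Sigma_0)$-concept.
\end{proof}

\begin{theorem}\label{thm:alco}
There are an \ALCO-ontology $\Ont$ with a single nominal and a signature $\Sigma$ such that it is $\Sigma^0_1$-complete to decide, given $\D$, $a$, and $b$, whether $((\Ont,\D),\{a\},\{b\})$ is $\ALCO(\Sigma)$-separable. With four nominals, $\Sigma$ can be taken to consist of all concept and role names of the KB.
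\end{theorem}
\begin{proof}
Let $\K=(\Ont_0\cup\Ont_{\rm def},\D_n\cup\{F(a)\})$ and $\Sigma=\Sigma_0$. As $\Sigma_0$ contains no constants, the $\ALCO(\Sigma_0)$-concepts are the $\ALC(\Sigma_0)$-concepts. We show that $(\K,\{a\},\{e\})$ is separable iff $M$ halts on $n$.

Assume that $M$ halts on $n$. Then $\K\models\neg\chi_1(a)$ by Lemma~\ref{lem:sound}. Add to $\A_1$ a new element $a$ with an $R$-loop, and set $F=\{a\}$ and $G=H=\emptyset$. This is a model of $\K$ in which $e\in\chi_1$. So $\neg\chi_1$ separates.

Assume that $M$ does not halt on $n$, and let $\K\not\models C(e)$ for an $\ALC(\Sigma_0)$-concept $C$. Take a finite model of $(\Ont_0,\D_n)$ in which $e\notin C$. Apply Lemma~\ref{lem:complete} to $e$, and let $a$ denote the same element as $e$. This is a model of $\K$ in which $a\notin C$. So $C$ does not separate.

For the second statement, take a new role name $W$. Let the concept $\nm{Leaf}$ state that all concept names in $\Sigma_0$ are false and that there are no successors for $W$ or for any role name in $\Sigma_0$. Add the CIs $\neg\nm{Leaf}\sqsubseteq\exists W.\top$ and $\top\sqsubseteq\forall W.\nm{Leaf}$. Replace each $X\in\{F,G,H\}$ by $\exists W.\{o_X\}$, and replace $F(a)$ by $W(a,o_F)$. Let $\Sigma=\Sigma_0\cup\{W\}$.

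In the halting case, give all elements of $\A_1$ a common new leaf as $W$-successor, and interpret $o_F,o_G,o_H$ as three further leaves. The concept $\neg\chi_1$ still separates. In the other case, linear numerals of equal rank are still $\ALC(\Sigma)$-bisimilar, so the proof of Lemma~\ref{lem:complete} applies. No element that it puts into $F$, $G$, or $H$ is a leaf, so each of them already has a leaf as a $W$-successor. Add three new leaves $o_X$, and $W$-edges from the members of $X$ to $o_X$. By Lemma~\ref{lem:edge}, this changes no $\ALC(\Sigma)$-concept.
\end{proof}

\subsection{Conservative Extensions and Uniform Interpolants}

Let $\Ont_1$ be the \ALC-ontology that extends $\Ont_0$ with
\[
\nm{Root}\sqsubseteq\nm{Wait},\qquad\nm{Wait}\sqsubseteq\exists R.(\nm{Wait}\sqcup I_n),\qquad\top\sqsubseteq\forall T.\neg\nm{Root}\quad\text{for }T\in\{R,V_1,V_2,S\}.
\]
Its signature is $\Sigma_0$. Let $\Ont_2=\Ont_1\cup\Ont_{\rm def}\cup\{\nm{Root}\sqsubseteq F\}$.

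\begin{theorem}\label{thm:ce}
The following conditions are equivalent:
\begin{enumerate}
\item $M$ does not halt on $n$;
\item $\Ont_2$ is a conservative extension of $\Ont_1$;
\item $\Ont_2$ has a uniform $\Sigma_0$-interpolant.
\end{enumerate}
Hence conservative extensions are $\Pi^0_1$-complete in \ALCO, and the existence of uniform interpolants is undecidable in \ALCO.
\end{theorem}
\begin{proof}
``1. $\Rightarrow$ 2.'' It suffices to show that every $\ALC(\Sigma_0)$-concept $C$ that is satisfiable w.r.t.\ $\Ont_1$ is satisfiable w.r.t.\ $\Ont_2$. Take a finite model of $\Ont_1$ with $d\in C$, and restrict it to the elements reachable from $d$. Then no element other than $d$ is in $\nm{Root}$. If $d\notin\nm{Root}$, let $F,G,H$ be empty. If $d\in\nm{Root}$, then an infinite $R$-path starts at $d$, or an element of $I_n$ is reachable from $d$ along $R$. In the first case let $F$ be that path and $G=H=\emptyset$. In the second case apply Lemma~\ref{lem:complete}. We always obtain a model of $\Ont_2$ with $d\in C$.

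``2. $\Rightarrow$ 3.'' The ontology $\Ont_1$ is a uniform interpolant.

``3. $\Rightarrow$ 1.'' Suppose that $M$ halts on $n$ and that $\Ont'$ is a uniform $\Sigma_0$-interpolant. Let $p$ exceed the role depth of $\Ont'$. We claim that $\A_p$ is a model of $\Ont'$.

Deleting $w_1$ from $\A_p$ gives a model of $\Ont_2$, with $F,G,H$ empty. As $w_1$ has no predecessors, the CIs of $\Ont'$ therefore hold at all elements of $\A_p$ other than $w_1$. Next consider an infinite $R$-path whose elements are all in $\nm{Wait}$ and $F$, and whose first element is in $\nm{Root}$. It is a model of $\Ont_2$, and its first element agrees with $w_1$ on all $\ALC(\Sigma_0)$-concepts of role depth less than $p$. So the CIs of $\Ont'$ also hold at $w_1$, which proves the claim.

By Lemma~\ref{lem:sound}, however, $\Ont_2\models\chi_p\sqsubseteq\bot$. Thus $\Ont'\models\chi_p\sqsubseteq\bot$, which contradicts $w_1\in\chi_p$.
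\end{proof}

\subsection{Separability of Labeled \dl{SH}-KBs and \dl{SHOIF}-KBs}

With transitive roles, no symbols have to be hidden, because the database itself can describe the defects. A \emph{pattern} is one of the following databases, where $c$ is called its \emph{root}:
\begin{itemize}
\item $\{S(c,x),S(x,x)\}$;
\item $\{S(c,x),V_i(x,y),S(y,z),S(z,z)\}$, for $i\in\{1,2\}$;
\item $\{S(c,x),\nm{Op}_{i,\delta}(x),R(x,x'),V_i(x,y),V_i(x',y')\}$ together with an $S$-path of length $|\varepsilon|$, for all $i$, $\delta$, and $\varepsilon\in\{-2,\dots,2\}\setminus\{\delta\}$. The path leads from $y'$ to $y$ if $\varepsilon>0$, and from $y$ to $y'$ if $\varepsilon<0$. If $\varepsilon=0$, then $y$ and $y'$ are the same constant.
\end{itemize}
Let $\Pi_1,\dots,\Pi_r$ be disjoint copies of the patterns, with roots $c_1,\dots,c_r$. Let $\Pi'_1,\dots,\Pi'_r$ be further disjoint copies, with roots $c'_1,\dots,c'_r$. Take new role names $U_0,\dots,U_r$. The database $\D_n^*$ consists of $\D_n$, all these copies, and the atoms
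\[
U_0(a,a'),\quad U_j(a',c_j),\qquad U_0(b,d_j),\quad U_j(d_j,e),\quad U_l(d_j,c'_l)
\]
for all $j,l\in\{1,\dots,r\}$ with $l\neq j$. Let
\[
\Ont_{\rm tr}=\Ont_0\cup\{R\sqsubseteq S,\ \nm{Trans}(S),\ \nm{Trans}(V_1),\ \nm{Trans}(V_2)\}\cup\{\nm{Num}\sqsubseteq\forall U_j.\bot\mid0\leq j\leq r\}.
\]
This \dl{SH}-ontology does not depend on $n$.

\begin{theorem}\label{thm:sh}
Let $\K=(\Ont_{\rm tr},\D_n^*)$ and $\Sigma=\sig(\K)$. The following conditions are equivalent:
\begin{enumerate}
\item $M$ halts on $n$;
\item $(\K,\{a\},\{b\})$ is $\ALC(\Sigma)$-separable;
\item $(\K,\{a\},\{b\})$ is $\dl{SROQ}(\Sigma)$-separable.
\end{enumerate}
\end{theorem}
\begin{proof}
``1. $\Rightarrow$ 2.'' Obtain $\A^+$ from $\A_1$ by replacing $S$ with the transitive closure of $R\cup S$. Let $\chi$ be the characteristic $\ALC(\Sigma_0)$-concept of $w_1$ in $\A^+$.

We claim that $\K\models\neg\chi(c_j)$ for all $j$. Suppose that $c_j$ is bisimilar to $w_1$ in some model of $\K$. Then every constant of $\Pi_j$ is bisimilar to an element of $\A^+$ and hence has finite rank. This excludes the patterns with a loop. For the other patterns, $x$ is bisimilar to a configuration in $\nm{Op}_{i,\delta}$, and so $\rk(y')-\rk(y)=\delta$. The path in the pattern gives $\delta\geq\varepsilon$ if $\varepsilon>0$, $\delta\leq\varepsilon$ if $\varepsilon<0$, and $\delta=0$ if $\varepsilon=0$. As $|\delta|\leq1$, each case implies $\delta=\varepsilon$, a contradiction.

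It follows that $\K\models C(a)$ for
\[
C=\exists U_0.(\exists U_1.\neg\chi\sqcap\dots\sqcap\exists U_r.\neg\chi).
\]
Now add to $\A^+$ the atoms in $\D_n^*\setminus\D_n$, where $e$ denotes $w_1$ and the other constants in these atoms denote new elements. Close the roles under the role inclusion and transitivity. The new elements satisfy no concept names other than the $\nm{Op}_{i,\delta}$, so we obtain a model of $\K$. In it, the only $U_j$-successor of $d_j$ satisfies $\chi$, for each $j$. Thus $b\notin C$, and $C$ separates.

``2. $\Rightarrow$ 3.'' is trivial.

``3. $\Rightarrow$ 1.'' Assume that $M$ does not halt on $n$. Let $C$ be a $\dl{SROQ}(\Sigma)$-concept and $\A$ a model of $\K$ with $b\notin C$. Let $\Gamma$ be the finite set of subconcepts of $C$ and of the concepts in $\Ont_{\rm tr}$.

\smallskip
\noindent\emph{Claim.} By adding edges to $\A$, we can obtain a model $\B$ of $\K$ in which all concepts in $\Gamma$ keep their extensions and into which some $\Pi_j$ maps homomorphically, with $c_j$ mapped to $e^\A$.

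\smallskip
\noindent\emph{Proof of the Claim.} Apply Lemma~\ref{lem:tri} to $b_0$. Every element reachable from $b_0$ along $R$ is an $S$-successor of $e$.

In cases (a) and (b), arbitrarily long $S$-paths start at $b_0$ or at a value of $b_0$. A sufficiently long one passes through elements $z_1\equiv_\Gamma z_2\equiv_\Gamma z_3$, in this order. By transitivity, $(z_1,z_2),(z_2,z_3)\in S$. Add the loop $(z_2,z_2)$ to $S$. Then $S$ remains transitive, Lemma~\ref{lem:edge} applies, and a pattern with a loop maps into the result.

In case (c), take an error $x,x',y,y'$, and define $\Delta$ and $\varepsilon$ as in Case~4 of Lemma~\ref{lem:complete}. We treat $\Delta\geq0$; the other case is symmetric. As $S$ is transitive, the $S$-successors of a numeral of finite rank $k$ have exactly the ranks $0,\dots,k-1$. Numerals have no other successors and satisfy no other concept names, and $S$ is not simple. By induction on concepts, numerals of equal finite rank therefore satisfy the same $\dl{SROQ}(\Sigma)$-concepts.

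There is an $S$-path of length $\varepsilon$ from $y'$ to a numeral $w$ with $\rk(w)=\rk(y)$. Add a $V_i$-edge to $w$ from every $V_i$-predecessor of $y$. Since $w$ has no $V_i$-successors, $V_i$ remains transitive. Lemma~\ref{lem:edge} applies, and the pattern for $i,\delta,\varepsilon$ maps into the result, with its constant $y$ mapped to $w$. This proves the Claim.

\smallskip
We now reinterpret constants in $\B$. Let $a$ denote $b^\A$ and let $a'$ denote $d_j^\A$. Interpret the constants of $\Pi_j$ by the homomorphism from the Claim, and for $l\neq j$ interpret those of $\Pi_l$ like their copies in $\Pi'_l$. The result is a model of $\K$ with $a\notin C$. So $C$ does not separate.
\end{proof}

Inverse roles in the separating concept could tell numerals of equal rank apart. In \dl{SHOIF}, we can prevent this by forcing such numerals to be identical. Take a new role name $T$ and let $\Ont_{\rm tr}'$ extend $\Ont_{\rm tr}$ with
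\[
T\sqsubseteq S,\qquad\nm{Num}\sqcap\forall S.\bot\sqsubseteq\{o\},\qquad\nm{Num}\sqcap\exists S.\top\sqsubseteq\exists T.\top,\qquad\top\sqsubseteq(\leq1\,T^-).
\]

\begin{theorem}\label{thm:shoif}
Let $\K=(\Ont'_{\rm tr},\D_n^*)$ and $\Sigma=\sig(\K)$. The following conditions are equivalent:
\begin{enumerate}
\item $M$ halts on $n$;
\item $(\K,\{a\},\{b\})$ is $\ALC(\Sigma)$-separable;
\item $(\K,\{a\},\{b\})$ is projectively $\dl{SROIQ}(\Sigma)$-separable.
\end{enumerate}
\end{theorem}
\begin{proof}
We follow the proof of Theorem~\ref{thm:sh}. For ``1. $\Rightarrow$ 2.'', let $o$ denote the numeral $0$ and let $T$ link each numeral $j+1$ to $j$.

For ``3. $\Rightarrow$ 1.'', observe that every numeral of finite rank has a $T$-path to $o$. As $T^-$ is functional, of any two such paths one is a final segment of the other. Hence any two distinct numerals of finite rank are related by $S$, and numerals of equal finite rank are identical. In case (c) we thus have $w=y$, and no edge needs to be added. In cases (a) and (b), the loop satisfies both conditions of Lemma~\ref{lem:edge}. So the argument applies to every \dl{SROIQ}-concept, with or without helper symbols, whose only nominal is $\{o\}$.
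\end{proof}

\begin{corollary}
Let $\Lang$ lie between \dl{SH} and \dl{SROQ}, or between \dl{SHOIF} and \dl{SROIQ}. Then $\Lang(\sig(\K))$-separability of labeled $\Lang$-KBs $(\K,P,N)$ is $\Sigma^0_1$-complete, already for a fixed ontology and singleton sets $P$ and $N$. In particular, there is no computable bound on the size of a smallest separating concept.
\end{corollary}

\section{Separability for \ALC{} and \ALCI}\label{sec:dec}

\begin{theorem}\label{thm:dec}
Let $\Lang\in\{\ALC,\ALCI\}$. It is \TwoExp-complete to decide, given a labeled $\Lang$-KB $(\K,P,N)$ and $\Sigma\subseteq\sig(\K)$, whether $(\K,P,N)$ is $\Lang(\Sigma)$-separable.
\end{theorem}

Throughout this section, $\K=(\Ont,\D)$ and $s$ is the size of the input. As $\Lang$ is closed under conjunction, we may assume that $N=\{b\}$. Bisimilar means $\Lang(\Sigma)$-bisimilar. A \emph{$\Sigma$-structure} interprets only the symbols in $\Sigma$. It is \emph{reduced} if no two distinct elements are bisimilar.

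\subsection{A Characterization of Separability}

Let $\cl$ be the closure under subconcepts and single negation of the concepts and concept names in $\K$. The \emph{type} of an element of a model of $\Ont$ is the set of concepts in $\cl$ that it satisfies. The set $\Tp$ of all types can be computed in exponential time~\cite{BHLS}. Write $t\rightsquigarrow_Rt'$ if both of the following hold:
\begin{itemize}
\item $\exists R.C\in\cl$ and $C\in t'$ imply $\exists R.C\in t$;
\item $\exists R^-.C\in\cl$ and $C\in t$ imply $\exists R^-.C\in t'$.
\end{itemize}
Adding an $R$-edge between elements of such types changes no type.

A $\Sigma$-structure is \emph{typed} if every element $x$ carries a type $\theta(x)$ that agrees with $x$ on the concept names in $\Sigma$, and the following holds for all $\Sigma$-roles $R$. Every $R$-edge $(x,y)$ satisfies $\theta(x)\rightsquigarrow_R\theta(y)$, and every $\exists R.C\in\theta(x)$ is witnessed by an $R$-successor $y$ with $C\in\theta(y)$.

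A typed structure extends to a model of $\Ont$ in which each $x$ has type $\theta(x)$ and no further successors along $\Sigma$-roles. To see this, take for each $x$ a separate model of $\Ont$ with an element $d_x$ of type $\theta(x)$. Interpret the concept names at $x$ as $\theta(x)$ prescribes. For each role $R$ of $\Lang$ that is not a $\Sigma$-role, link $x$ by $R$ to the $R$-successors of $d_x$. An induction on concepts shows that the types are as claimed.

The \emph{profile} $\pr(x)$ of an element $x$ of a $\Sigma$-structure is the set of types of the elements of models of $\Ont$ that are bisimilar to $x$. In a typed structure, $\theta(x)\in\pr(x)$. Given a map $\gamma$ from elements to sets of types, let $\Phi(\gamma)(x)$ be the set of all types $t$ such that:
\begin{enumerate}
\item[(i)] $t$ agrees with $x$ on the concept names in $\Sigma$;
\item[(ii)] for every $\Sigma$-role $R$ and every $R$-successor $y$ of $x$, there is a $t'\in\gamma(y)$ with $t\rightsquigarrow_Rt'$;
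\item[(iii)] for every $\exists R.C\in t$ with $R$ a $\Sigma$-role, there are an $R$-successor $y$ of $x$ and a $t'\in\gamma(y)$ with $C\in t'$ and $t\rightsquigarrow_Rt'$.
\end{enumerate}

\begin{lemma}\label{lem:profile}
The map $\pr$ is the greatest map $\gamma$ with $\gamma\subseteq\Phi(\gamma)$. In particular, $\pr=\Phi(\pr)$.
\end{lemma}
\begin{proof}
The definition of bisimulations gives $\pr\subseteq\Phi(\pr)$. Conversely, let $\gamma\subseteq\Phi(\gamma)$. Form a structure on the pairs $(x,t)$ with $t\in\gamma(x)$. It has an $R$-edge from $(x,t)$ to $(y,t')$ if $(x,y)$ is an $R$-edge and $t\rightsquigarrow_Rt'$. The second components make it a typed structure, and the first projection is a bisimulation. So $\gamma\subseteq\pr$. The last statement holds since $\Phi$ is monotone.
\end{proof}

For a constant $c$, let $D_c$ be the set of constants reachable from $c$ in $\D$ along $\Sigma$-roles. A \emph{type assignment} $\tau$ maps the constants of $\D$ to types so that $A\in\tau(d)$ for all $A(d)\in\D$, and $\tau(d)\rightsquigarrow_R\tau(d')$ for all $R(d,d')\in\D$. A \emph{$c$-match at $x$} is a pair $(\tau,h)$ in which $\tau$ is a type assignment and $h$ maps $D_c$ into the structure of $x$. We require that $h(c)=x$, that $h$ preserves the $\Sigma$-edges of $\D$, and that $\tau(d)\in\pr(h(d))$ for all $d\in D_c$. Call $x$ \emph{$c$-realizable} if it is bisimilar to $c^\A$ for some model $\A$ of $\K$.

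\begin{lemma}\label{lem:match}
If there is a $c$-match at $x$, then $x$ is $c$-realizable. The converse holds in reduced structures.
\end{lemma}
\begin{proof}
Given $(\tau,h)$, take for each constant $d$ a separate model of $\Ont$ in which $d$ has type $\tau(d)$. If $d\in D_c$, choose it so that $d$ is bisimilar to $h(d)$. Add the edges of $\D$ to the disjoint union of these models. No type changes, so this is a model of $\K$. The union of the bisimulations for the $d\in D_c$ is still a bisimulation, because $h$ matches every new edge that leaves $D_c$ along a $\Sigma$-role.

Conversely, let $c^\A$ be bisimilar to $x$. Let $\tau$ give the types in $\A$, and let $h(d)$ be the unique element bisimilar to $d^\A$. By uniqueness, $h$ preserves edges.
\end{proof}

A \emph{witness} is an element of a finite $\Sigma$-structure that is $b$-realizable but not $a$-realizable for any $a\in P$. The next statement is proved like its counterparts in~\cite{JLPW}.

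\begin{lemma}\label{lem:witness}
$(\K,P,\{b\})$ is $\Lang(\Sigma)$-separable iff there is a witness.
\end{lemma}
\begin{proof}
If $C$ separates, then $b\notin C$ in a finite model of $\K$, and $b$ is a witness there. Conversely, let $x$ be a witness and $a\in P$. By Lemma~\ref{lem:std}, no model of $\K$ makes $a$ satisfy all $\Lang(\Sigma)$-concepts true at $x$. By compactness, some $C_a$ is true at $x$ and satisfies $\K\models\neg C_a(a)$. The disjunction of the concepts $\neg C_a$ separates.
\end{proof}

In a structure with $k$ elements, we can test for witnesses in time $(k\cdot2^s)^{O(s)}$. We compute the bisimulation quotient, compute the profiles by Lemma~\ref{lem:profile}, and try all candidates for matches.

\subsection{Separability of Labeled \ALC-KBs}

Let $\U$ be the reduced $\Sigma$-structure whose elements are the bisimulation classes $[x]$ of the elements of finite $\Sigma$-structures. Let $\lambda$ be a set of concept names in $\Sigma$, and let $Y$ be a finite set of pairs $(R,y)$ with $R\in\Sigma$ and $y\in\U$. Then there is a unique element $\langle\lambda,Y\rangle$ of $\U$ with label $\lambda$ and outgoing edges $Y$. Every element has this form.

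Let $\ell$ be the number of constants in $\D$, and put
\[
\beta=|\cl|\cdot|\Tp|,\qquad\nu=\ell(\beta+3)^{2\ell},\qquad m=\nu^2.
\]
These numbers are exponential in a polynomial in $s$. A profile is \emph{rare} if at most $m$ elements of $\U$ have it, and \emph{common} otherwise. An element is rare or common if its profile is. We record three properties of $x=\langle\lambda,Y\rangle$.

\begin{itemize}
\item[(P1)] The profile of $x$ depends only on $\lambda$ and $\{(R,\pr(y))\mid(R,y)\in Y\}$. It can only grow if successors are replaced by elements with larger profiles. This follows from Lemma~\ref{lem:profile}.
\item[(P2)] There is a set $Y_0\subseteq Y$ of size at most $\beta$ such that $\pr(\langle\lambda,Y'\rangle)=\pr(x)$ whenever $Y_0\subseteq Y'\subseteq Y$. For each $t\in\pr(x)$, put into $Y_0$ one edge for each requirement in (iii). For each $t$ that violates (ii), put in one edge at which it does so. We call a set obtained in this way a \emph{support} of $x$.
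\item[(P3)] If $x$ is rare, then so are its successors. Indeed, suppose that $x$ has an $R$-successor with a common profile $\pi$. Replace all $R$-edges into elements of profile $\pi$ by a single such edge. Its target can be chosen in more than $m$ ways, which give distinct elements of profile $\pr(x)$.
\end{itemize}

\begin{lemma}\label{lem:sample}
In double exponential time, we can compute a finite substructure $\Sam$ of $\U$ that is closed under successors, contains all rare elements, and contains more than $m$ elements of each common profile.
\end{lemma}
\begin{proof}
First compute the largest family $\mathcal T$ of sets of types with the following property. For each $\pi\in\mathcal T$, there are a label and at most $\beta$ edges into members of $\mathcal T$ such that every $t\in\pi$ satisfies (i)--(iii), where $\gamma$ is the identity. Successive elimination finds $\mathcal T$ in double exponential time. By (P2), $\mathcal T$ contains all profiles. Fixing such a label and such edges for each $\pi$ turns $\mathcal T$ into a finite structure, in which $\pi\subseteq\pr(\pi)$ by Lemma~\ref{lem:profile}. Initially, $\Sam$ is the image of this structure in $\U$.

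Call a profile \emph{full} if more than $m$ elements of $\Sam$ have it. As long as possible, add to $\Sam$ a new element $\langle\lambda,Y\rangle$ whose profile is not full, where $|Y|\leq\beta+m$ and all targets of $Y$ are in $\Sam$. There are at most $(m+1)2^{|\Tp|}$ such steps, each of which takes double exponential time. From now on, $\Sam$ is the final structure.

\smallskip
\noindent\emph{Claim 1.} If all targets of $Y$ are in $\Sam$, then $\langle\lambda,Y\rangle$ is in $\Sam$ or its profile is full.

For $|Y|\leq\beta+m$, this holds because the process has stopped. Otherwise take a support $Y_0$. More than $m$ subsets of $Y$ arise by adding one edge to $Y_0$. They give distinct elements with the profile of $\langle\lambda,Y\rangle$, so this profile is full by the first case.

\smallskip
\noindent\emph{Claim 2.} Every profile occurs in $\Sam$.

For each $x\in\U$, choose $x^0\in\Sam$ with $\pr(x^0)\supseteq\pr(x)$. For $x=\langle\lambda,Y\rangle$, define
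\[
x^{k+1}=\langle\lambda,\{(R,y^k)\mid(R,y)\in Y\}\rangle.
\]
By induction on $k$, using (P1) and Claim~1, the profile of $x^k$ occurs in $\Sam$. Also by induction, $\pr(x)\subseteq\pr(x^k)\subseteq\gamma_k(x)$, where $\gamma_0$ is constantly $\Tp$ and $\gamma_{k+1}=\Phi(\gamma_k)$. Only finitely many elements are reachable from $x$, so $\gamma_k(x)=\pr(x)$ for large $k$.

\smallskip
\noindent\emph{Claim 3.} If $\pr(x)$ is not full, then $x\in\Sam$.

By Claim~2, we may now choose each $x^0$ with $\pr(x^0)=\pr(x)$. Then $\pr(x^k)=\pr(x)$ for all $k$. If $\pr(x)$ is not full, then no successor of $x$ has a full profile. Otherwise, applying the argument for (P3) to $x^1$, with targets in $\Sam$, and then Claim~1 would show that $\pr(x)$ is full. By induction on $k$ and Claim~1, it follows that $x^k\in\Sam$ whenever $\pr(x)$ is not full. Now $x^k$ agrees with $x$ on all concepts of role depth less than $k$, and $\Sam$ is finite. So some element of $\Sam$ agrees with $x$ on all concepts, and is therefore equal to $x$.

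\smallskip
By Claim~3, the full profiles are exactly the common ones, and $\Sam$ contains all rare elements.
\end{proof}

The main step is to shrink a witness without creating new coincidences.

\begin{lemma}\label{lem:small}
If there is a witness, then there is one in a structure that arises from $\Sam$ by adding at most $\nu$ elements, each with at most $s\nu$ outgoing edges. The elements of $\Sam$ receive no new outgoing edges.
\end{lemma}
\begin{proof}
Let $x\in\U$ be a witness, with $b$-match $(\tau,h)$. The \emph{height} of an element of $\U$ is $0$ if it is rare. Otherwise it is the supremum of the numbers of elements on the paths of common elements that start there. By (P3), heights do not increase along edges.

We construct a graph of \emph{nodes} and a map $g$ from nodes to $\U$ that preserves labels and edges. Every rare element is a node and keeps all its edges, and $g$ is the identity on these nodes. The other nodes are private or shared.

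\smallskip
\noindent\emph{Private nodes.} We generate \emph{positions}. Each $c\in D_b$ is a position of depth $0$, with $g(c)=h(c)$. A position $v$ of depth $j$ is a \emph{private node} if the height of $g(v)$ exceeds $\ell-j$. Any other position $v$ is identified with the element $g(v)$, which is put into a set $Z$.

For each private node $v$ of depth $j<\ell$, choose a support of $g(v)$ and one edge from $g(v)$ to a successor of maximal height. For each chosen edge $(R,y)$, generate a position $v'$ of depth $j+1$ with $g(v')=y$, and an $R$-edge from $v$ to $v'$. Finally, add an $R$-edge from $c$ to $c'$ whenever $R(c,c')\in\D$, $R\in\Sigma$, and $c\in D_b$ is private.

The private nodes of depth $\ell$ are called \emph{holes}. They are mapped to common elements. By the choice of successors of maximal height, every private node of depth $j$ has a path of length $\ell-j$ to a hole, along which the depth increases.

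\smallskip
\noindent\emph{Shared nodes.} The elements of $Z$ have height at most $\ell$. For $j=\ell,\dots,1$, in this order, let $Z_j$ be the set of elements of height $j$ that are now in $Z$, and extend $Z$ in two ways.
\begin{itemize}
\item For each $z\in Z_j$, add the targets of a support of $z$ and a successor of maximal height, if $z$ has successors.
\item Choose at most $|Z_j|$ edges $(R,y)$ of elements of $Z_j$ such that, for any two distinct elements of $Z_j$ with the same label, some chosen pair is an outgoing edge of exactly one of them. Add their targets. Such pairs can be chosen one at a time, each splitting a class of elements not yet distinguished, as in Bondy's theorem~\cite{Bondy}.
\end{itemize}
All added elements have height less than $j$. The common elements of the final set $Z$ are the \emph{shared nodes}. They keep those edges that lead into $Z$, and $g$ is the identity on them.

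There are at most $\ell(\beta+2)^\ell$ positions, and each round multiplies $|Z|$ by at most $\beta+3$. So there are at most $\nu$ private nodes and elements of $Z$ altogether. Note that all $\Sigma$-edges of $\D$ between constants in $D_b$ are present in the graph. If $c$ is not private, then neither is any successor $c'$, and both $h(c)$ and $h(c')$ are in $Z$.

\smallskip
\noindent\emph{Filling the holes.} For each hole $v$, choose an element $\alpha(v)\in\Sam$ with the profile of $g(v)$. Let $\X$ arise from $\Sam$ by adding the shared nodes and the private nodes other than holes, as new elements. The edge into a hole $v$ is directed to $\alpha(v)$. Then $\X$ has the required form. For a node $v$, let $[v]\in\U$ be its class in $\X$, where $[v]=\alpha(v)$ for holes.

\smallskip
\noindent\emph{Claim 1.} $\pr([v])=\pr(g(v))$ for all nodes $v$.

This is clear for rare nodes and holes. By (P1) and (P2), it follows for shared nodes by induction on the height, and then for private nodes of positive depth by downward induction on the depth.

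Let $c$ be a private node of depth $0$. Its edges are mapped to edges of $g(c)$ and cover a support. Hence the map $\gamma$ that is $\pr\circ g$ on the new elements and $\pr$ on $\Sam$ satisfies $\gamma\subseteq\Phi(\gamma)$. This gives $\pr(g(c))\subseteq\pr([c])$.

Conversely, let $t\in\pr([c])$. Then $t$ satisfies (i) at $g(c)$. It also satisfies (ii) there. Otherwise the support would contain an edge at which (ii) fails, and in $\X$ that edge leads to a node for which the claim is already known. Finally, $t$ satisfies (iii) at $g(c)$ once $\pr(g(c'))$ is enlarged by $\pr([c'])$ for all private $c'$ of depth $0$. So the enlarged map $\gamma$ on $\U$ satisfies $\gamma\subseteq\Phi(\gamma)$, and $t\in\pr(g(c))$ by Lemma~\ref{lem:profile}.

\smallskip
\noindent\emph{Claim 2.} We can choose $\alpha$ so that $[v]\neq[w]$ for every hole $v$ and every node $w\neq v$.

For rare $w$ this is automatic. Choose the $\alpha(v)$ independently and uniformly at random, each from at least $m+1$ candidates. Fix $v$ and $w$, and fix the choices for all holes other than $v$. We show that at most one value of $\alpha(v)$ gives $[v]=[w]$. This is clear if $w$ is a hole. Otherwise, suppose that $\alpha(v)=[w]$, and redirect the edge into $v$ to $w$. The old and new targets are bisimilar, so no class changes. Thus $\alpha(v)$ is the class of $w$ in the redirected structure, which does not depend on $\alpha(v)$. The probability that some pair coincides is therefore at most $\nu^2/(m+1)<1$.

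\smallskip
\noindent\emph{Claim 3.} For such an $\alpha$, the map $v\mapsto[v]$ is injective on nodes.

Let $[v]=[w]$, where $v$ is private of depth $j$. Take a path of length $\ell-j$ from $v$ to a hole $u$, along which the depth increases. It is matched by a path from $w$ through nodes with the same classes. By Claim~2, this second path meets no hole before its end, and it ends in $u$. Private nodes of positive depth have only one predecessor. So the two paths coincide, and $w=v$.

It remains to consider shared and rare nodes $z$. By Claim~1 and induction, $[z]$ has the same height as $z$, since $z$ has kept a successor of maximal height. So if $[z]=[z']$, then $z$ and $z'$ have the same height $j$. We show $z=z'$ by induction on $j$. For $j=0$, we have $[z]=z$ and $[z']=z'$. Let $j>0$ and $z\neq z'$. Then some chosen pair $(R,y)$ with $y\in Z$ is an edge of $z$, say, but not of $z'$. As $[z]=[z']$, the node $z'$ has an $R$-edge to some $y'$ with $[y']=[y]$. By induction $y'=y$, a contradiction.

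\smallskip
We conclude that $[b]$ is a witness. By Claim~1, $\tau$ and $c\mapsto[c]$ form a $b$-match at $[b]$. Suppose that $(\tau',h')$ is an $a$-match at $[b]$ for some $a\in P$. All constants in $D_a$ have distance less than $\ell$ from $a$, while all holes have distance at least $\ell$ from $b$. So each $h'(d)$ is the class of a node $h''(d)$ that is not a hole. By Claim~3, this node is unique and $h''$ preserves edges. By Claim~1, $(\tau',g\circ h'')$ is then an $a$-match at $x$, a contradiction.
\end{proof}

Lemma~\ref{lem:small} leaves double exponentially many structures, each of double exponential size. Testing all of them gives the upper bound for \ALC{} in Theorem~\ref{thm:dec}.

For the lower bound, we use that conservative extensions are \TwoExp-hard in \ALC~\cite{GLW}. Given $\Ont\subseteq\Ont'$, take fresh concept names $A,A',B,E$. Form an ontology from the following CIs:
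\begin{itemize}
\item $A\sqcap C\sqsubseteq D$ for all $C\sqsubseteq D$ in $\Ont$, and $A'\sqcap C\sqsubseteq D$ for all $C\sqsubseteq D$ in $\Ont'$;
\item $A\sqsubseteq\forall R.A$ and $A'\sqsubseteq\forall R.A'$ for all role names $R$ in $\Ont'$;
\item $A\sqcup A'\sqsubseteq\neg E$ and $B\sqsubseteq A'\sqcup E$.
\end{itemize}
Let the database be $\{B(a),A(b)\}$ and let $\Sigma=\sig(\Ont)\cup\{E\}$. If a CI $\top\sqsubseteq C$ over $\sig(\Ont)$ follows from $\Ont'$ but not from $\Ont$, then $E\sqcup C$ separates $a$ from $b$. Conversely, if a $\Sigma$-concept $C$ separates, then replacing $E$ by $\bot$ in $\top\sqsubseteq C$ gives such a CI.

\subsection{Separability of Labeled \ALCI-KBs}

For \ALCI, we show that helper symbols can be eliminated unless the negative example behaves in one of exponentially many ways. We then apply the following result.

\begin{theorem}[\cite{KR21}]\label{thm:kr}
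It is \TwoExp-complete to decide, given a labeled \ALCI-KB and $\Sigma\subseteq\sig(\K)$, whether it is projectively $\ALCI(\Sigma)$-separable.
\end{theorem}

Paths and distances now refer to $\Sigma$-roles, so that edges can be traversed in both directions. An element is \emph{isolated} if it has no $\Sigma$-edges. The concept $\exists\Sigma^{\leq n}.C$ states that $C$ holds within distance $n$.

Let $\M$ be the typed structure whose elements are the types and whose $R$-edges are the pairs with $t\rightsquigarrow_Rt'$. Let $j=|\Tp|$. Elements of $\M$ that agree on all $\Sigma$-concepts of role depth at most $j$ are bisimilar. Call an element of any structure \emph{alien} if it is not isolated and there is no element of $\M$ with which it agrees on all $\Sigma$-concepts of role depth at most $j+1$. This is expressed by a concept $\nm{Alien}$ of role depth $j+1$ that has exponentially many distinct subconcepts. A type is \emph{flexible} if, in some model of $\Ont$, an alien element is reachable from an element of this type.

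The \emph{unravelling} of a typed structure from $x$ is the tree of all finite paths that start at $x$. Each path carries the type of its endpoint. The unravelling is typed, and the endpoint map is a bisimulation.

\begin{lemma}\label{lem:flex}
\begin{enumerate}
\item A non-isolated element from which no alien element is reachable is bisimilar to an element of $\M$.
\item A type is flexible iff it is connected in $\M$ to the type of an alien element of a model of $\Ont$. Hence flexibility is decidable in \TwoExp.
\end{enumerate}
\end{lemma}
\begin{proof}
For Point~1, relate each reachable element to the elements of $\M$ with which it agrees up to role depth $j+1$. Every reachable element is related to some element. If $d$ is related to $t$, then the successors of $d$ and of $t$ can be matched up to role depth $j$. By the choice of $j$, matched elements are again related. So the relation is a bisimulation.

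In Point~2, ``only if'' is clear. For ``if'', unravel a model from its alien element. As that element is not isolated, the tree has a node at depth $j+2$. Identify this node with its type in a copy of $\M$. The result is typed and its root is still alien. The root is reachable from elements of all types in the relevant component of $\M$. Finally, satisfiability of a type together with $\nm{Alien}$ w.r.t.\ $\Ont$ is decidable in time exponential in the number of distinct subconcepts.
\end{proof}

\begin{lemma}\label{lem:helper}
Let $C$ be an \ALCI-concept over $\Sigma$ and helper symbols such that $\K\models C(a)$ for all $a\in P$. Let $\A$ be a model of $\K$ with $b\notin C$, in which $b$ is isolated or has a flexible type. Then $(\K,P,\{b\})$ is $\ALCI(\Sigma)$-separable.
\end{lemma}
\begin{proof}
Helper symbols do not occur in $\K$. So if we replace them by $\Sigma$-concepts, the resulting concept is still entailed at all $a\in P$. It suffices to find a replacement that is not entailed at $b$. If $b$ is isolated, replace each helper symbol by $\top$ or $\bot$, according to its truth value at $b$. Now assume that $b$ is not isolated. By Lemma~\ref{lem:std}, we may assume that $\A$ is finite.

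A \emph{forest} is a typed structure that consists of the constants in $D_b$, the $\Sigma$-edges of $\D$ between them, and a finitely branching tree below each constant. We require that the constants have the same types as in $\A$, that every node has a child, and that existential restrictions for $\Sigma$-roles are witnessed by children. The constants have depth $0$. By Lemma~\ref{lem:flex}, all types in a forest are flexible. By Lemma~\ref{lem:match}, $b$ is $b$-realizable in every forest.

\smallskip
\noindent\emph{Claim.} Let $u\neq v$ be nodes of a forest and let $r$ be at least their depths. There is a forest that coincides with the given one up to depth $r$ and in which some $\Sigma$-concept distinguishes $u$ from $v$.

\smallskip
\noindent\emph{Proof of the Claim.} Assume that $u$ is at least as deep as $v$. Delete all nodes of depth greater than $r$. For each leaf $w$, take a finite model of $\Ont$ in which an alien element is reachable from an element of type $\theta(w)$. Attach at $w$ the unravelling from that element. Choose one leaf $w_0$ in the subtree of $u$. At $w_0$, attach in addition the unravelling $\mathfrak T$ of $\M$ from $\theta(w_0)$. The result is a forest.

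A node at distance more than $j+1$ from the root of an attached tree is alien iff its endpoint is. Let $f$ bound the sizes of the finite models, and let $n=r+j+2+f$. Every node that is not a non-root node of $\mathfrak T$ has an alien descendant within distance $n$. On the other hand, no node of $\mathfrak T$ at distance more than $j+1$ from $w_0$ is alien. So the concept
\[
\nm{Far}=\neg\exists\Sigma^{\leq n}.\nm{Alien}
\]
holds at some node of $\mathfrak T$, and it holds nowhere outside $\mathfrak T$.

Every path from $u$ or $v$ to such a node passes through $w_0$. Each edge changes the depth by at most one, and $u$ is the only ancestor of $w_0$ at its depth. Hence $u$ is strictly closer to $w_0$ than $v$ is. So $\exists\Sigma^{\leq n'}.\nm{Far}$ distinguishes $u$ from $v$ for a suitable $n'$. This proves the Claim.

\smallskip
Let $k$ be the role depth of $C$. Start with the forest that has the unravelling of $\A$ from $c^\A$ below each $c\in D_b$. Label its nodes with the helper symbols that hold at their endpoints. Then $b\notin C$, and this depends only on the finitely many nodes of depth at most $k$.

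Apply the Claim to each pair of these nodes in turn. Each time, choose $r\geq k$ so large that the concepts found earlier keep their truth values at these nodes. In the final forest, any two nodes of depth at most $k$ are distinguished by a $\Sigma$-concept. Hence for each helper symbol there is a $\Sigma$-concept that holds at exactly the same nodes of depth at most $k$. Replacing the helper symbols by these concepts gives a $\Sigma$-concept that is false at $b$ in the final forest. As $b$ is $b$-realizable there, $\K$ does not entail this concept at $b$.
\end{proof}

For a type $t$, let $\K_t$ extend $\K$ with a disjoint copy of $\D$, the atom $A(b')$ for the copy $b'$ of $b$, and the CIs $A\sqsubseteq C$ for all $C\in t$. Here $A$ is a fresh concept name outside $\Sigma$.

\begin{theorem}\label{thm:alci}
The following conditions are equivalent:
\begin{enumerate}
\item $(\K,P,\{b\})$ is $\ALCI(\Sigma)$-separable;
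\item some element of $\M$ or some isolated element is a witness, or there is a flexible type $t$ such that $(\K_t,P,\{b'\})$ is projectively $\ALCI(\Sigma)$-separable.
\end{enumerate}
\end{theorem}
\begin{proof}
``1. $\Rightarrow$ 2.'' Let $C$ separate, and let $b\notin C$ in a model of $\K$. Let $t$ be the type of $b$ there. If $t$ is flexible, then $C$ also separates $(\K_t,P,\{b'\})$. Otherwise, by Lemma~\ref{lem:flex}, $b$ is isolated or bisimilar to an element of $\M$. This gives a witness of the required form.

``2. $\Rightarrow$ 1.'' If there is a witness, apply Lemma~\ref{lem:witness}. Otherwise let $C$, which may contain helper symbols, separate $(\K_t,P,\{b'\})$. Then $\K_t$ is satisfiable, so every model of $\K$ extends to a model of $\K_t$ by a disjoint union. Hence $\K\models C(a)$ for all $a\in P$. Take a model of $\K_t$ with $b'\notin C$, and let each constant of $\D$ denote the same element as its copy. Lemma~\ref{lem:helper} applies.
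\end{proof}

Condition~2 involves exponentially many witness tests on structures of exponential size, exponentially many flexibility tests, and exponentially many applications of Theorem~\ref{thm:kr} to inputs of polynomial size. So it can be checked in \TwoExp.

For the lower bound, we reduce from the projective problem. Take a fresh concept name $B$, and add $B\sqsubseteq B$ to $\Ont$ and $B$ to $\Sigma$. A concept that separates the new instance separates the old one projectively. Conversely, let $C$ separate the old instance, where $B$ is not among its helper symbols. Take a model with $b\notin C$ in which $B$ is empty. In the structure $\M$ for the new instance, every non-isolated element has a neighbor in $B$. So $b$ is isolated or alien, and Lemma~\ref{lem:helper} shows that the new instance is separable. This completes the proof of Theorem~\ref{thm:dec}.

\section{Discussion and Future Work}\label{sec:disc}

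We have shown that concept learning without helper symbols is decidable in \ALC{} and \ALCI, whichever symbols are withheld, and undecidable in \ALCO, \dl{SH}, OWL DL, and OWL~2~DL. The results do not classify all logics between \ALC{} and \dl{SROIQ}.

\paragraph{Inverse Roles}
Theorem~\ref{thm:sh} applies to every ontology language that contains \dl{SH}, provided that the separating concept has no inverse roles. Inverse roles allow a concept to recognize a numeral by the configurations that point to it, and Lemma~\ref{lem:helper} shows that in \ALCI{} they can often replace helper symbols. We leave open whether this restores decidability for \dl{SHIQ} with full vocabulary, and for separability and conservative extensions in \dl{ALCIO}.

\paragraph{Transitive Roles without Role Inclusions}
The inclusion $R\sqsubseteq S$ is what lets a pattern reach every configuration. The decidability of separability in \dl{S}, where such inclusions are not available, remains open.

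\paragraph{Data Complexity}
The undecidability results for separability hold for fixed ontologies, whereas Theorem~\ref{thm:dec} concerns combined complexity. We have not determined the data complexity for \ALC{} and \ALCI{} with restricted vocabulary.

\end{document}
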